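# A spectral proof of metastability for a condensing zero-range process in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armendáriz, Grosskinsky and Loulakis identified the motion of the condensate in a supercritical zero-range process on a large ring as a Lévy process on the unit torus. We give a short, self-contained proof, valid for $b>6$ in place of $b>20$. It rests on one Poincaré inequality and on one eigenfunction of the generator for each Fourier mode.

Our statement differs from theirs in two ways. The jump rates are corrected by a factor $1/2$. Convergence from time zero is proved for all but a vanishing fraction of each well, and for every other initial configuration only after a vanishing initial time interval. We also show that from some configurations in a well the condensate evaporates on the diffusive time scale. This contradicts a lemma of the original proof and suggests that the restriction is necessary.

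*Mathematics Subject Classification:* 60K35, 82C22, 60J27.

*Keywords:* Metastability, zero-range process, condensation, Poincaré inequality.

## 1 Introduction

A Markov process is metastable when most of its degrees of freedom relax quickly while a few change only through rare transitions. One then expects the slow variables to become Markovian on the time scale of those transitions.

For reversible chains, capacities give sharp estimates of transition times and small eigenvalues [6]. Beltrán and Landim [4] formulate metastability as convergence of the trace of the process on a family of wells. The resolvent approach [11] derives this convergence from an equation whose solution is nearly constant on each well.

Zero-range processes with decreasing jump rates are a standard example. Above a critical density, the stationary measure places the excess particles on one site, the condensate [3, 8]. Its motion on a fixed graph was determined in [5]; see [10] for a recent treatment and further references. The case of a growing ring at fixed density is due to Armendáriz, Grosskinsky and Loulakis [2], and we know of no other proof in that regime. Their argument combines mixing estimates, a coupling that bounds exit rates, capacity bounds with quantitative errors, a coarse-graining of the lattice and a martingale problem. All references to statements in [2] are to the arXiv text of July 2015.

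In this paper translation invariance does most of the work. We show that the process, viewed modulo translations, relaxes in polynomial time from every configuration. It therefore suffices to study the stationary process. In each Fourier mode, the lowest eigenfunction is close to the corresponding character of the condensate position. Its martingale gives both tightness and the limit law.

**We fall short of [2, Theorem 2.2] in one respect.** That theorem asserts convergence from time zero for every initial configuration in a well. We prove this outside a set of vanishing stationary measure, and give a necessary and sufficient condition in general. We believe that the unrestricted assertion is false. Proposition 2.2 disproves an estimate on which it is based, but does not disprove the assertion itself.

Section 2 states the results. Section 3 reduces the theorem to three propositions, which are proved in Sections 4–6. Section 7 treats evaporation and is not needed for the theorem. Section 8 contains two elementary estimates on the invariant measure.

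## 2 Notation and main result

### 2.1 Notation

Let $\Lambda=\mathbb Z/L\mathbb Z$, and let $X_{L,N}$ be the set of $\eta\in\mathbb N_0^\Lambda$ with $|\eta|:=\sum_x\eta_x=N$. Write $\delta_x$ for a single particle at $x$. Put $w(0)=1$, $g(0)=0$, and
$$w(n)=n^{-b},\qquad g(n)=w(n-1)/w(n)\qquad(n\ge1).$$
The zero-range process $\eta(t)$ has generator
$$\mathcal LF(\eta)=\frac12\sum_{x\in\Lambda}\sum_{y=x\pm1}g(\eta_x)\big(F(\eta-\delta_x+\delta_y)-F(\eta)\big).$$

A configuration $\zeta$ on any set of sites has *weight* $w(\zeta)=\prod_xw(\zeta_x)$. The weight of a set of configurations is the sum of their weights. The process is reversible for $\mu=w/Z$, where $Z=w(X_{L,N})$. Let $z_c=\sum_{n\ge0}w(n)$. We write $\nu$ for the product measure with marginals $w/z_c$, on any set of sites, and $\rho_c$ for the mean of one marginal.

Throughout, $b>6$ and $L\to\infty$ with $N/L\to\rho>\rho_c$. We set
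$$M=N-\rho_cL,\qquad \theta_L=L^{1+b}.$$
Constants $C,c>0$ do not depend on $L$, and inequalities are meant for large $L$. The norm and inner product of $L^2(\mu)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $\mu[F;A]$ means $\int_AF\,d\mu$.

Since $w(\eta)g(\eta_x)=w(\eta-\delta_x)$ when $\eta_x\ge1$, the Dirichlet form $\mathcal D(F)=\langle F,-\mathcal LF\rangle$ equals
$$\mathcal D(F)=\frac1Z\sum_{\xi\in X_{L,N-1}}w(\xi)\,\mathcal D_\Lambda\big(z\mapsto F(\xi+\delta_z)\big),\qquad \mathcal D_\Lambda(v)=\frac12\sum_{z\in\Lambda}|v(z+1)-v(z)|^2.\tag{2.1}$$

For $y=x+d$ with $0<d<L$, let $h_{xy}$ be $0$ at $x$, $1$ at $y$, and linear on the two arcs between them. The Cauchy–Schwarz inequality on each arc gives
$$\mathcal D_\Lambda(v)\ge c_{xy}|v(y)-v(x)|^2,\qquad c_{xy}:=\mathcal D_\Lambda(h_{xy})=\frac{L}{2d(L-d)}\ge\frac2L.\tag{2.2}$$

### 2.2 The trace process and main result

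We use the wells of [2],
$$\mathcal E^x=\{\eta\in X_{L,N}:\ \eta_x\ge M-\alpha_L,\ \ \eta_y\le\beta_L\text{ for all }y\ne x\},\qquad\mathcal E=\bigcup_x\mathcal E^x,$$
where $\alpha_L=L^{1/2+5/(2b)}$ and $\beta_L=2\lfloor L^{4/(b-1)}\rfloor$. For large $L$ they are disjoint. On $\mathcal E^x$ put $\psi_L=x/L\in\mathbb T=\mathbb R/\mathbb Z$. For any initial configuration, define the accelerated condensate position of the trace process by
$$Y^L_t=\psi_L\big(\eta(\mathcal S_{\theta_Lt})\big),\qquad \mathcal S_t=\sup\{s:\mathcal T_s\le t\},\qquad\mathcal T_s=\int_0^s\mathbf 1_{\mathcal E}(\eta(u))\,du.$$

Let $Y$ be the Lévy process on $\mathbb T$ started at $0$ whose generator acts on Lipschitz functions as $\int_0^1r(v)(f(u+v)-f(u))\,dv$, with
$$r(v)=\frac{1}{2z_cI_b(\rho-\rho_c)^{b+1}}\,\frac1{v(1-v)},\qquad I_b=\int_0^1s^b(1-s)^b\,ds.\tag{2.3}$$
Its law is determined by
$$\mathbb E\,e^{2\pi ikY_t}=e^{-\lambda_kt},\qquad\lambda_k=\int_0^1r(v)(1-\cos2\pi kv)\,dv,\qquad k\in\mathbb Z.$$
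The symbol $\Rightarrow$ denotes weak convergence in $D([0,\infty),\mathbb T)$ with the Skorokhod topology.

**Theorem 2.1.** *Let $b>6$, $N/L\to\rho>\rho_c$, and $s_L=L^{6-b}\log L$.*

*(a) For every sequence of initial configurations in $X_{L,N}$,*
$$\big(Y^L_{s_L+t}-Y^L_{s_L}:t\ge0\big)\Rightarrow Y.$$

*(b) Let $\eta(0)\in\mathcal E$ with $\psi_L(\eta(0))\to u$. Then $Y^L\Rightarrow u+Y$ if and only if*
$$\sup_{t\le s_L}\operatorname{dist}(Y^L_t,Y^L_0)\to0\quad\text{in probability}.\tag{2.4}$$

*(c) There are sets $\mathcal G_L\subset\mathcal E$ with $\min_x\mu[\mathcal G_L\mid\mathcal E^x]\to1$ such that $Y^L\Rightarrow u+Y$ for every sequence $\eta(0)\in\mathcal G_L$ with $\psi_L(\eta(0))\to u$.*

The wells do not constrain how the bulk is spread over the ring. The next result shows why this matters.

**Proposition 2.2 (Evaporation).** *Let $\rho-\rho_c>0$ be small enough. Start from any configuration in $\mathcal E^0$ with $\lceil M\rceil$ particles at $0$ and all others in $[L/4,3L/4]$. With probability tending to one, site $0$ becomes empty before time $L^2$.*

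## 3 Proof of the main result

### 3.1 Proof of Theorem 2.1

The sets $\Omega^x=\{\eta\in X_{L,N}:\eta_x\ge\eta_y\text{ for all }y\}$ cover the whole state space, and $\mathcal E^x\subset\Omega^x$.

**Proposition 3.1 (Equilibration).** *For every $F:X_{L,N}\to\mathbb C$ there is $a\in\mathbb C$ such that*
$$\mu\big[|F-a|^2;\Omega^0\big]\le CL^5\,\mathcal D(F).$$

This is proved in Section 4. In Section 5 we combine it with two energy estimates to obtain the following.

**Proposition 3.2 (Slow eigenfunctions).** *Fix $k\in\mathbb Z$. There are functions $F,\Phi$ on $X_{L,N}$ and numbers $\lambda^L\to\lambda_k$ such that $|F|\le1$, $F=e^{2\pi ik\psi_L}$ on $\mathcal E$, and*
$$-\theta_L\mathcal L\Phi=\lambda^L\Phi,\qquad\|\Phi-F\|^2+\theta_L\mathcal D(\Phi-F)\to0.$$

Section 6 turns this into a limit theorem.

**Proposition 3.3 (Stationary convergence).** *Under $\mathbb P_\mu$ we have $Y^L-Y^L_0\Rightarrow Y$.*

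We use two elementary facts about the Skorokhod topology, both consequences of right-continuity at $0$. If $\omega_n\to\omega$ and $u_n\to0$, then the oscillation of $\omega_n$ on $[0,|u_n|]$ tends to zero, and $\omega_n((\cdot+u_n)_+)\to\omega$.

*Proof of (a).* If $F$ is translation invariant, Proposition 3.1 holds on every $\Omega^x$ with the same $a$. Summing over $x$ gives
$$\operatorname{Var}_\mu(F)\le CL^6\,\mathcal D(F).\tag{3.1}$$

Translate the initial configuration by an independent uniform element of $\Lambda$. This leaves the law of the increments of $Y^L$ unchanged, and makes the density $f_t$ of $\eta(t)$ with respect to $\mu$ translation invariant. Since $w(n)\ge e^{-bn}$ and $Z\le z_c^L$, we have $\|f_0\|^2\le e^{CL}$. By (3.1),
$$\|f_t-1\|^2\le\exp(CL-ct/L^6).$$
So at time $t_L=\theta_Ls_L=L^7\log L$ the law of the process is within $o(1)$ of $\mu$ in total variation.

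Let $\widetilde Y^L$ be the position process built from the path $\eta(t_L+\cdot)$. Proposition 3.3 gives $\widetilde Y^L-\widetilde Y^L_0\Rightarrow Y$. Moreover $Y^L_{s_L+t}=\widetilde Y^L_{u_L+t}$, where $u_L=(t_L-\mathcal T_{t_L})/\theta_L\in[0,s_L]$. This proves (a).

*Proof of (b).* Necessity follows from the first fact above. Conversely, let $W^L$ be the process in (a). Under (2.4), the uniform distance between $Y^L$ and $t\mapsto u+W^L_{(t-s_L)_+}$ tends to zero in probability. The second fact gives the claim.

*Proof of (c).* Let $p_L(\eta)$ be the $\mathbb P_\eta$-expectation of the supremum in (2.4). It is translation invariant, and $\mu[p_L]\to0$ by Proposition 3.3. Put
$$\mathcal G_L=\{\eta\in\mathcal E:\ p_L(\eta)\le\mu[p_L]^{1/2}\}.$$
By Markov's inequality and $\mu[\mathcal E]\to1$ (Lemma 8.2), we have $\mu[\mathcal G_L\mid\mathcal E^x]=\mu[\mathcal G_L\mid\mathcal E]\to1$. Now apply (b). ∎

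### 3.2 Discussion

**Main simplifications.** In [2], transition rates are obtained as differences of capacities, which calls for quantitative errors and coarse-graining. Here each Fourier mode gives one minimization problem, and its leading order suffices. Proposition 3.1 holds on sets that cover the state space, so no exit rate has to be estimated. Tightness and the limit law come from the same martingale.

**The constant.** The rates in [2, Theorem 2.2] are twice those in (2.3). For a walker jumping at rate $1/2$ in each direction, the capacity with respect to the uniform distribution is $c_{xy}/L=1/(2d(L-d))$. Section 6.1 of [2] uses $1/(d(L-d))$.

**The initial condition.** Uniformity over the wells is derived in [2] from Lemma 5.2 of that paper. For $b>20$ the lemma implies that, from any point of $\mathcal E^0$, the inequality $\eta_0\ge M-\alpha_L$ persists until time $L^2$ with probability tending to one. Proposition 2.2 contradicts this.

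The following is only a heuristic. Pack the bulk in Proposition 2.2 onto $o(L)$ sites near $L/2$. The expected hydrodynamic equation is a diffusion whose flux function saturates at $\rho_c$ [12]. It predicts that the rest of the ring fills up to density $\rho_c$, while the excess mass remains near $L/2$. The condensate should then re-form there, violating (2.4).

**Related work.** The paths in Section 5.1 and the two-site profile in Section 5.2 are adapted from [5]. Centring the occupation numbers at $\rho_c$, and treating the condensate as a reservoir in a Poincaré inequality, come from [2]. Comparison through the one-particle form (2.1) appears in [5, 9]. The role of small eigenvalues is classical [6]. Replacing an observable by a nearby exact solution is the idea of [11], which is combined with approximation in energy in [10].

## 4 Equilibration modulo translations

We prove Proposition 3.1 by resampling the sites one at a time, with site $0$ as a reservoir. A first sweep fills the reservoir. A second sweep then produces an almost independent sample.

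**Resampling one site.** For a constant $K\ge1$ chosen below, let $\phi(n)=\min\{\max\{n,K\},M/4\}$. On $\Omega^0$ define the finite measure
$$\pi(\eta)=Z^{-1}\phi(\eta_0)^{-b}\prod_{y\ne0}w(\eta_y).$$
Then $c\mu\le\pi\le C\mu$ on $\Omega^0$, so it suffices to prove the inequality with $\pi$ on the left.

For $y\ne0$, let $P_y$ be conditional expectation under $\pi$ given $(\eta_z)_{z\ne0,y}$. These coordinates fix $n=\eta_0+\eta_y$, and $\eta_y$ ranges over
$$0\le j\le J:=\min\big\{\lfloor n/2\rfloor,\ n-\max\nolimits_{z\ne0,y}\eta_z\big\}.$$
Its conditional law is
$$q(j)=\frac{w(j)R(j)}{\sum_{i\le J}w(i)R(i)},\qquad 1\le R(j):=\Big(\frac{\phi(n)}{\phi(n-j)}\Big)^b\le\min\{2,1+j/K\}^b.$$
The denominator is at least $\sum_{i\le J}w(i)\ge1$. Hence $q(j)\le2^bw(j)$, and
$$\sum_jj\,q(j)\le\rho_c+\sum_{j\ge1}j\,w(j)\big(\min\{2,1+j/K\}^b-1\big)\le\rho_c+\frac{\rho-\rho_c}4\tag{4.1}$$
once $K$ is fixed large enough.

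Also $q(j)\le2^bq(i)$ for $i\le j$. By Cauchy–Schwarz, any function $v$ satisfies
$$\operatorname{Var}_q(v)\le\sum_jq(j)\,j\sum_{i=1}^j|v(i)-v(i-1)|^2\le2^bN^2\sum_{i=1}^Jq(i)|v(i)-v(i-1)|^2.$$
Sum this over the conditioning and use $\pi(\xi+\delta_y)\le Cw(\xi)/Z$. With (2.1) and (2.2) we get
$$\|F-P_yF\|_{L^2(\pi)}^2\le\frac{CL^2}Z\sum_{\xi\in X_{L,N-1}}w(\xi)|F(\xi+\delta_y)-F(\xi+\delta_0)|^2\le CL^3\mathcal D(F).\tag{4.2}$$

**Two sweeps.** Consider the Markov kernel $Q=(P_1P_2\cdots P_{L-1})^2$ on $\Omega^0$.

**Lemma 4.1.** *Uniformly in $\eta\in\Omega^0$, the law of the configuration outside $0$ under $Q(\eta,\cdot)$ is within $o(1)$ of $\nu$ in total variation.*

*Proof.* Let $A_1,\dots,A_{L-1}$ be the values drawn in the first sweep. Given the past, each has mean bounded by (4.1) and mass function at most $2^bw$. At step $y$ of the second sweep, couple the new value maximally with a variable $B_y$ that has law $w/z_c$ given the past. Thus $B$ has law $\nu$.

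A union bound and Kolmogorov's inequality for martingales show that, with probability $1-o(1)$,
$$A_y,B_y\le\frac M4\quad\text{and}\quad\sum_{z<y}B_z+\sum_{z>y}A_z\le\rho_cL+\frac M2\qquad\text{for all }y.\tag{4.3}$$

Consider a step at which $n\ge M/2$ and $\max_{z\ne0,y}\eta_z\le M/4$. Then $J\ge\lfloor M/4\rfloor$, and $R(j)=1$ for $j\le M/4$. So $q$ and $w/z_c$ have the same conditional law on $[0,M/4]$, and both give mass $O(L^{1-b})$ to its complement. The coupling fails at such a step with conditional probability $O(L^{1-b})$.

On the event (4.3), the first failure can only occur at such a step. The second sweep therefore produces $B$ with probability $1-o(1)-O(L^{2-b})$. ∎

*Proof of Proposition 3.1.* Let $\Pi$ be averaging with respect to normalized $\pi$. Since $Q$ preserves $\pi$, Lemma 4.1 shows that $Q-\Pi$ has norm $o(1)$ on $L^\infty$. Its norm on $L^1(\pi)$ is at most $2$, so by interpolation its norm on $L^2(\pi)$ is at most $1/2$. Hence, in $L^2(\pi)$,
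$$\|F-\Pi F\|\le2\|F-QF\|\le4\sum_{y\ne0}\|F-P_yF\|\le CL^{5/2}\mathcal D(F)^{1/2}.$$
The second inequality telescopes the product of the contractions $P_y$, and the third is (4.2). ∎

## 5 Energy estimates

Fix $k$ and write $e_x=e^{2\pi ikx/L}$. Let $\tau_x$ move every particle by $x$, and let
$$V_k=\{G:\ G\circ\tau_x=e_xG\text{ for all }x\in\Lambda\}.$$
By Lemma 8.2,
$$\kappa_L:=\frac{\theta_Lz_c^{L-2}}{I_bZM^{2b+1}}\sim\frac1{Lz_cI_b(\rho-\rho_c)^{b+1}}.$$
Summing over unordered pairs of distinct sites, we obtain a Riemann sum:
$$\kappa_L\sum_{\{x,y\}}c_{xy}|e_y-e_x|^2=\kappa_LL\sum_{d=1}^{L-1}\frac{L\,(1-\cos(2\pi kd/L))}{2d(L-d)}\longrightarrow\lambda_k.\tag{5.1}$$

Both bounds below use the same coordinates. Given a pair $x,y$ and a configuration $\zeta$ on $\Lambda\setminus\{x,y\}$, put $n=N-|\zeta|$ and
$$\xi^j=\zeta+(n-1-j)\delta_x+j\delta_y\in X_{L,N-1},\qquad W_j=w(j)w(n-1-j),\qquad0\le j<n.$$
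Then $w(\xi^j)=z_c^{L-2}\nu(\zeta)W_j$.

### 5.1 Lower bound

**Lemma 5.1.** *If $G\in V_k$ and $L\,\mu[|G-1|^2;\Omega^0]\to0$, then $\liminf\theta_L\mathcal D(G)\ge\lambda_k$.*

*Proof.* Let $\mathcal B_{xy}$ be the set of $\zeta$ with $\max\zeta\le\sqrt L$ and $|n-M|\le L^{3/4}$. Then $\nu[\mathcal B_{xy}]\to1$.

For $\zeta\in\mathcal B_{xy}$, the configuration $\xi^j$ has one or two sites with more than $\sqrt L$ particles. If it has two, it determines the pair $\{x,y\}$, and we set $m_j=1$. Otherwise it arises from at most $L$ pairs, and we set $m_j=L$. By (2.1) and (2.2),
$$\mathcal D(G)\ge\frac{z_c^{L-2}}Z\sum_{\{x,y\}}c_{xy}\sum_{\zeta\in\mathcal B_{xy}}\nu(\zeta)\sum_{j=0}^{n-1}\frac{W_j}{m_j}\big|G(\xi^j+\delta_y)-G(\xi^j+\delta_x)\big|^2.$$
The differences telescope, because $\xi^j+\delta_y=\xi^{j+1}+\delta_x$. Uniformly on $\mathcal B_{xy}$,
$$\sum_j\frac{m_j}{W_j}=\sum_j\frac1{W_j}+O\big(L^{3(b+1)/2}\big)=(I_b+o(1))M^{2b+1}.$$
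Cauchy–Schwarz therefore gives
$$\theta_L\mathcal D(G)\ge(1-o(1))\,\kappa_L\sum_{\{x,y\}}c_{xy}\,\nu\big[|G(\zeta+n\delta_y)-G(\zeta+n\delta_x)|^2;\mathcal B_{xy}\big].$$

On $\mathcal B_{xy}$ we have $\zeta+n\delta_x\in\Omega^x$, and $\nu(\zeta)\le CL\,\mu(\zeta+n\delta_x)$ by Lemma 8.2. Since $G\in V_k$,
$$\nu\big[|G(\zeta+n\delta_x)-e_x|^2;\mathcal B_{xy}\big]\le CL\,\mu\big[|G-1|^2;\Omega^0\big]\to0,$$
and likewise for $y$. So the expectation in the lower bound is $|e_y-e_x|^2+o(1)$, uniformly in $x,y$. Keep only the pairs at distance at least $\epsilon L$, pass to the limit as in (5.1), and let $\epsilon\downarrow0$. ∎

### 5.2 Upper bound

**Lemma 5.2.** *There are $F\in V_k$ with $|F|\le1$, $F=e_x$ on each $\mathcal E^x$, and $\limsup\theta_L\mathcal D(F)\le\lambda_k$.*

*Proof.* Let $H:\mathbb R\to[0,1]$ be smooth, with $H(s)+H(1-s)=1$ and $H=0$ on $(-\infty,2\epsilon]$ for some $\epsilon>0$. Put
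$$\mathcal I(H)=\int_0^1\frac{H'(s)^2}{s^b(1-s)^b}\,ds.$$
Taking $H'$ proportional to $s^b(1-s)^b$ times a symmetric cutoff makes $\mathcal I(H)$ arbitrarily close to $1/I_b$. By a diagonal argument, it suffices to construct $F$ with $\limsup\theta_L\mathcal D(F)\le I_b\mathcal I(H)\lambda_k$.

*The test function.* Fix a small $\gamma\in(0,\rho-\rho_c)$, and call a site *large* if it holds more than $\gamma L$ particles. Let $U_{xy}(\eta)=\sum_zh_{xy}(z)(\eta_z-\rho_c)$, and define
$$F(\eta)=\begin{cases}e_x&\text{if }x\text{ is the only large site},\\ e_x+(e_y-e_x)H\big(U_{xy}(\eta)/M\big)&\text{if the large sites are exactly }x\text{ and }y,\\0&\text{otherwise.}\end{cases}$$
The second line is symmetric in $x,y$, because $U_{xy}+U_{yx}=M$ on $X_{L,N}$. Clearly $F\in V_k$, $|F|\le1$ and $F=e_x$ on $\mathcal E^x$.

*Negligible configurations.* In (2.1) we have $\mathcal D_\Lambda\le2L$, and $Z\ge cz_c^LL^{1-b}$. So any set of $\xi$ of weight $o(z_c^LL^{-2b-1})$ contributes $o(1)$ to $\theta_L\mathcal D(F)$. We discard three such sets.

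1. No site is large.
2. Exactly one site $x$ is large, and $U_{xy}(\xi)\ge\epsilon M$ for some $y$.
3. At least three sites hold more than $\gamma L-1$ particles.

For the first two sets, apply Lemma 8.1 with $h\equiv1$ and with $h=h_{xy}$, respectively. If $\gamma$ is small enough, their weight is $O(z_c^LL^{-2b-2})$.

For the third set, choose the three sites, bound the weight of one by $CL^{-b}$, and sum over the other coordinates. This gives $Cz_c^LL^3L^{-b}L^{2(1-b)}=Cz_c^LL^{5-3b}$, which is small enough since $b>6$.

If a remaining $\xi$ has exactly one large site $x$, then $F(\xi+\delta_z)=e_x$ for every $z$. Indeed, if the added particle creates a second large site, then $U_{xz}(\xi+\delta_z)\le2\epsilon M$. Such $\xi$ contribute nothing.

*The main term.* Every other remaining $\xi$ has exactly two large sites $x,y$, and adding a particle creates no third. Since $U_{xy}(\xi+\delta_z)=U_{xy}(\xi)+h_{xy}(z)$, the mean value theorem gives
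$$\mathcal D_\Lambda\big(z\mapsto F(\xi+\delta_z)\big)\le\frac{c_{xy}|e_y-e_x|^2}{M^2}\Big(H'\big(U_{xy}(\xi)/M\big)^2+\frac CL\Big).$$
Writing $\xi=\xi^j$, we obtain
$$\theta_L\mathcal D(F)\le o(1)+I_b\,\kappa_L\sum_{\{x,y\}}c_{xy}|e_y-e_x|^2\,\nu[\Sigma_{xy}],$$
where
$$\Sigma_{xy}(\zeta)=M^{2b-1}\sum_{\gamma L<j<n-1-\gamma L}W_j\Big(H'\big(U_{xy}(\xi^j)/M\big)^2+\frac CL\Big).$$

The variables $\Sigma_{xy}$ are uniformly bounded. The difference $U_{xy}(\xi^j)-j$ depends only on $\zeta$. By Chebyshev's inequality, both this difference and $n-M$ are at most $L^{3/4}$ in absolute value, outside a set of $\nu$-probability $O(L^{-1/2})$. In that case a Riemann sum approximation gives $\Sigma_{xy}\le\mathcal I(H)+o(1)$. Hence $\nu[\Sigma_{xy}]\le\mathcal I(H)+o(1)$ uniformly in $x,y$, and (5.1) completes the proof. ∎

### 5.3 Proof of Proposition 3.2

Take $F$ from Lemma 5.2. Since $\mu[\mathcal E]\to1$, we have $\|F\|\to1$.

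The self-adjoint operator $-\theta_L\mathcal L$ commutes with translations, so it preserves $V_k$. Let $\lambda^L$ be its smallest eigenvalue on $V_k$, with a unit eigenfunction $\Phi$. Using $F$ as a trial function gives $\limsup\lambda^L\le\lambda_k$.

By Proposition 3.1 there is $a$ such that
$$\sum_x\mu\big[|\Phi-ae_x|^2;\Omega^x\big]=L\,\mu\big[|\Phi-a|^2;\Omega^0\big]\le CL^6/\theta_L\to0.$$
The sets $\Omega^x$ cover the state space, so $\|\Phi-aF\|^2\le o(1)+8|a|^2\mu[\mathcal E^c]$. It follows that $|a|\to1$.

Replace $\Phi$ by $\Phi/a$. Then $\|\Phi-F\|\to0$, and Lemma 5.1 applies to $\Phi$. As $\theta_L\mathcal D(\Phi)=\lambda^L\|\Phi\|^2$, we conclude that $\lambda^L\to\lambda_k$. Finally, the eigenvalue equation gives
$$\theta_L\mathcal D(F-\Phi)=\theta_L\mathcal D(F)-2\lambda^L\operatorname{Re}\langle F,\Phi\rangle+\lambda^L\|\Phi\|^2\le\lambda_k-2\lambda_k+\lambda_k+o(1).\qquad∎$$

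## 6 Tightness and limiting distribution

We prove Proposition 3.3. All expectations in this section refer to $\mathbb P_\mu$.

**A maximal inequality.** For every function $G$ and every $S>0$,
$$\mathbb E\sup_{t\le S}|G(\eta(t))|^2\le C\big(\|G\|^2+S\,\mathcal D(G)\big).\tag{6.1}$$
We recall the argument of Lyons and Zheng [13]. The martingale
$$m_t=G(\eta(t))-G(\eta(0))-\int_0^t\mathcal LG(\eta(s))\,ds$$
satisfies $\mathbb E|m_S|^2=2S\,\mathcal D(G)$. Let $\widehat m$ be the same functional of the path reversed on $[0,S]$. By reversibility it has the same law as $m$. Away from jump times,
$$2\big(G(\eta(t))-G(\eta(0))\big)=m_t-\widehat m_S+\widehat m_{S-t}.$$
Doob's inequality now gives (6.1).

**The martingale.** Fix $T>0$ and $k\in\mathbb Z$, and take $F,\Phi,\lambda^L$ from Proposition 3.2. Let $(\mathcal F_t)$ be the usual filtration of $\eta(\cdot)$, and put
$$\mathcal H_t=\mathcal F_{\mathcal S_{\theta_Lt}},\qquad\sigma_t=\min\{\mathcal S_{\theta_Lt}/\theta_L,\ T+1\}.$$
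By the eigenvalue equation and optional sampling,
$$\mathcal M_t=e^{\lambda^L\sigma_t}\,\Phi\big(\eta(\theta_L\sigma_t)\big)$$
is an $(\mathcal H_t)$-martingale. We claim that
$$\varepsilon_L:=\mathbb E\sup_{t\le T}\big|\mathcal M_t-e^{\lambda_kt}e^{2\pi ikY^L_t}\big|\to0.\tag{6.2}$$

Applying (6.1) to $G=\Phi-F$ with $S=(T+1)\theta_L$, we may replace $\Phi$ by $F$ in $\mathcal M$. Let $\theta_LR_L$ be the time spent outside $\mathcal E$ before $S$. Then $\mathbb ER_L=(T+1)\mu[\mathcal E^c]\to0$. On $\{R_L<1\}$ we have, for all $t\le T$,
$$t\le\sigma_t\le t+R_L,\qquad F\big(\eta(\theta_L\sigma_t)\big)=e^{2\pi ikY^L_t}.$$
Since $|F|\le1$, bounded convergence proves (6.2).

**Conclusion.** Let $\tau$ be an $(\mathcal H_t)$-stopping time and $s\ge0$, with $\tau+s\le T$. Optional sampling and (6.2) give
$$\mathbb E\Big|\mathbb E\big[e^{2\pi ik(Y^L_{\tau+s}-Y^L_\tau)}\,\big|\,\mathcal H_\tau\big]-e^{-\lambda_ks}\Big|\le2\varepsilon_L.\tag{6.3}$$

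Take deterministic times $0=t_0<\dots<t_p$ and integers $k_1,\dots,k_p$. Successive conditioning in (6.3) yields
$$\mathbb E\prod_{j=1}^pe^{2\pi ik_j(Y^L_{t_j}-Y^L_{t_{j-1}})}\to\prod_{j=1}^pe^{-\lambda_{k_j}(t_j-t_{j-1})}.$$
Thus the finite-dimensional distributions of $Y^L-Y^L_0$ converge to those of $Y$.

With $k=1$, (6.3) also shows that $\operatorname{dist}(Y^L_{\tau_L+u_L},Y^L_{\tau_L})\to0$ in probability, for all uniformly bounded stopping times $\tau_L$ and constants $u_L\downarrow0$. On the compact space $\mathbb T$ this is Aldous's criterion for tightness [1]. Proposition 3.3 follows. ∎

## 7 Evaporation of the condensate

*Proof of Proposition 2.2.* For $a\ge1$, put
$$h(z)=e^{-az/L}+e^{-a(L-z)/L}\quad(0\le z\le L),\qquad U(\eta)=\sum_{z=0}^{L-1}h(z)\eta_z.$$
Then $\mathcal LU=\frac12\sum_zg(\eta_z)\Delta h(z)$, where $\Delta$ is the discrete Laplacian on $\Lambda$. For large $L$,
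$$\tfrac12\Delta h(z)\le(a/L)^2h(z)\quad(z\ne0),\qquad\tfrac12\Delta h(0)\le-a/(2L).$$
Let $\chi=2^{-b-2}/a$. Since $1\le g(n)\le2^b$ for $n\ge1$,
$$\mathcal LU\le\frac{2^ba^2}{L^2}\,U-\frac a{2L}\le-\frac a{4L}\qquad\text{whenever }\eta_0\ge1\text{ and }U\le\chi L.$$

Initially $U\le2\lceil M\rceil+2e^{-a/4}\rho_cL$. Choose first $a$ large and then $\rho-\rho_c$ small, so that this is at most $\chi L/2$.

The jumps of $U$ have size $O(1/L)$ and total rate $O(L)$. Its martingale part therefore has variance $O(L)$ at time $L^2$. With probability tending to one, it stays below $\chi L/4$ until then. On this event, let $\tau$ be the first time that $\eta_0=0$ or $U>\chi L$. Then
$$0\le U(\eta(t))\le\frac34\chi L-\frac{at}{4L}\qquad\text{for }t\le\min\{\tau,L^2\}.$$
The right-hand side is negative at $t=L^2$, so $\tau<L^2$. At time $\tau$ we still have $U\le\chi L$, and hence $\eta_0(\tau)=0$. ∎

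## 8 Estimates on the invariant measure

Both estimates are standard, and we include their short proofs. The first is a truncation bound of Fuk–Nagaev type [7]. For the second, compare [3].

**Lemma 8.1.** *Let $\epsilon,\gamma>0$. Uniformly in $h:\Lambda\to[0,1]$,*
$$\nu\Big[\sum_zh(z)(\eta_z-\rho_c)\ge\epsilon L,\ \ \eta_z\le\gamma L\text{ whenever }h(z)>0\Big]\le CL^{-\epsilon/(2\gamma)}.$$

*Proof.* Let $t=\log L/(2\gamma L)$ and $u_z=t\,h(z)(\eta_z-\rho_c)$. On the event, every $u_z$ is at most $\frac12\log L$. For all real $u$,
$$e^u\,\mathbf 1\{u\le\tfrac12\log L\}\le1+u+\sqrt L\,u^2.$$
The $u_z$ are independent and centred, with variances $O(t^2)$. The probability is therefore at most $e^{-t\epsilon L}(1+Ct^2\sqrt L)^L$, and the last factor tends to $1$. ∎

**Lemma 8.2.** *We have $Z\sim Lz_c^{L-1}M^{-b}$ and $\mu[\mathcal E]\to1$.*

*Proof.* Choose $\gamma\in(0,\rho-\rho_c)$ so small that, by Lemma 8.1, the configurations of $X_{L,N}$ with $\max\eta\le\gamma L$ have weight $O(z_c^LL^{-b})$. Let $A$ be either $\mathcal E^0$ or $\{\eta\in X_{L,N}:\eta_0>\gamma L\}$. Writing $\zeta$ for the configuration outside $0$,
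$$w(A)=z_c^{L-1}\,\nu\big[w(N-|\zeta|);\ (N-|\zeta|,\zeta)\in A\big].$$
In both cases the event has probability tending to one, since $\alpha_L\gg\sqrt L$ and $L\beta_L^{1-b}\to0$. On it, $M^bw(N-|\zeta|)$ is bounded and tends to $1$ in probability. Thus $w(A)\sim z_c^{L-1}M^{-b}$ in both cases. The lemma follows from
$$w(\mathcal E)=L\,w(\mathcal E^0)\le Z\le L\,w(\{\eta_0>\gamma L\})+O(z_c^LL^{-b}).\qquad∎$$
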